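\documentclass[pra,12pt,tightenlines]{revtex4}

\usepackage{amsmath,amssymb,bm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact periodic orbit quantization of a piecewise rotation of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Milburn approximated the traces of a quantized piecewise rotation of the sphere by a sum over its stable periodic orbits, and found the errors too large for the spectrum to be recovered. We prove that their formula becomes exact, for every spin $j$ and every number of iterations, once the finitely many real orbits which slide along the discontinuity are included. This holds for almost all parameter values, among them those of the original study. For integer $j$, an orbit which meets the discontinuity $k$ times contributes at order $j^{-k/2}$, and the orbits of period at most $j$ determine all $2j+1$ eigenphases.
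\end{abstract}

\maketitle

\section{Introduction}\label{sectionI}

Gutzwiller's trace formula \cite{gutzwiller}, and its version for maps \cite{tabor}, express quantum traces as sums over classical periodic orbits. These sums are asymptotic in $\hbar$ at a fixed time, whereas individual levels are only resolved at times of order $1/\hbar$. Rigorous error estimates for chaotic systems stop well short of this. Faure reached an arbitrary multiple of $|\log\hbar|$ for Anosov maps \cite{faure}, and logarithmic times are also the range of Moy's recent formula for Anosov energy levels \cite{moy}. The difficulty disappears in the few systems whose trace formula is exact, such as hyperbolic surfaces \cite{selberg}, cat maps \cite{keating} and quantum graphs \cite{kottos}.

A discontinuity in the dynamics brings further corrections. For billiards they are described by the diffractive orbits of Keller's theory \cite{keller,vattay,pavloff}, for which there are uniform approximations \cite{sieber,bogomolny} and rigorous leading asymptotics \cite{hillairet,ford}. Exact Green's functions, in the form of infinite sums over diffractive paths, were given by \v{S}\v{t}ov\'{\i}\v{c}ek for two flux lines \cite{stovicek} and by Hannay and Thain for polygons \cite{hannay}. Less is known for discontinuous maps. Anomalous boundary terms have been calculated for the baker's map \cite{saraceno,toscano}, and errors of order $\hbar^{1/2}$ were found in the first trace of the sawtooth map \cite{laksh}.

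The model considered here is a top whose kick turns two hemispheres in opposite directions. Its phase space is filled with circular islands, packed around the images of the discontinuity \cite{holmes}. Following the coherent state method of Ku\'s et al.\ \cite{kus}, Scott and Milburn \cite{scott} derived the approximation
\begin{equation}
(\tr\hat F^n)_{sc}=\sum_{\text{stable}}\frac{e^{iNS}}{2i\sin S},\qquad N\equiv 2j+1, \label{sc}
\end{equation}
for the traces of its Floquet operator, where $S$ is the action of a stable periodic point. They observed large errors for $n\gtrsim10$, attributed some of them to ghost orbits \cite{kus2}, and could not extract the spectrum from the traces. They proposed three refinements: to account for the discontinuity, to include ghosts, and to add higher-order terms for each stable orbit.

We show that the first refinement alone removes the entire error. If an orbit which lands on the discontinuity is allowed to slide along it through any angle, then for almost all parameter values there are finitely many periodic orbits of each period. Our main result, Eq.~(\ref{exact}), gives $\tr\hat F^n$ as (\ref{sc}) plus one absolutely convergent integral for each of the new orbits. It has no remainder and no restriction on the sizes of $n$ and $j$. The integrals resemble those of \cite{stovicek,hannay} in having one imaginary angle for each diffraction, but here the sum is finite and gives the trace itself. We are not aware of an earlier exact trace formula for a map with a phase space of this kind. We also obtain the asymptotics of each term with uniform error bounds, Eqs.~(\ref{gtd}) and (\ref{W}). They show that the error in (\ref{sc}), which was described in \cite{scott} as exponentially decreasing, is of order $j^{-1/2}$ even for $n=1$.

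In Section \ref{sectionII} we define the orbits and their indices. In Section \ref{sectionIII} we write the quantum trace as an integral over a manifold of closed paths, and in Section \ref{sectionIV} we deform this integral onto the orbits. The new terms are factorized into matrix elements in Section \ref{sectionV}. Section \ref{sectionVI} contains the consequences for the semiclassical traces and the eigenphases, and Section \ref{sectionVII} discusses the results. Three technical calculations are left to the appendices.

\section{Classical map}\label{sectionII}

The top has the Hamiltonian
\[
H=\omega J_3+\mu|J_1|\sum_{n=-\infty}^{\infty}\delta(t-n),
\]
where ${\bf J}$ is a unit vector. One period takes ${\bf J}$ to $R_3(\omega)R_1(\mu\sgn J_1){\bf J}$, where $R_m(\theta)$ is the rotation through $\theta$ about the axis ${\bf e}_m$. We assume $\sin\mu\neq0$ throughout, since otherwise both hemispheres undergo the same rotation.

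By an {\it orbit of period $n$} we mean a sequence $\gamma=\{{\bf J}^l,\theta_l\}_{l=1..n}$ of unit vectors and angles (mod $2\pi$) such that
\begin{gather}
{\bf J}^{l+1}=R_3(\omega)R_1(\theta_l){\bf J}^l\qquad(n+1\equiv1), \label{path}\\
\theta_l=\mu\sgn p_l\quad\text{whenever}\quad p_l\equiv J_1^l\neq0. \label{rule}
\end{gather}
The period need not be the least one, and distinct cyclic shifts are counted separately, as they are in (\ref{sc}). The {\it symbols} of the orbit are $s_l=\sgn p_l\in\{+,-,0\}$. A step with $p_l=0$ is called a {\it vertex}, and its angle is unrestricted. Orbits without vertices are the {\it stable} orbits of \cite{scott}, and we call all others {\it diffractive}. The unstable orbits of \cite{scott} are the special diffractive orbits whose angle vanishes at every vertex.

Let $\sigma_m$ be the Pauli matrices, and for complex angles put
\begin{equation}
r_m(t)=e^{-it\sigma_m/2},\qquad g(t_1,\dots,t_n)=r_3(\omega)r_1(t_n)\cdots r_3(\omega)r_1(t_1). \label{g}
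\end{equation}
The action $S$ (mod $\pi$) of any closed path (\ref{path}) is defined by
\[
g(\theta)=\exp(iS\,{\bf J}^1\!\cdot\bm{\sigma}).
\]

Now consider an orbit with $k\geq1$ vertices $l_1<\dots<l_k$, and write $\vartheta_a=\theta_{l_a}$. The part of the orbit from just after the kick at one vertex up to the next vertex is an {\it arc}. Each vertex has the form ${\bf J}^{l_a}=R_1(\varphi_a){\bf e}_3$. Hence the product of the rotations in (\ref{path}) leading from ${\bf J}^{l_a}$ to ${\bf J}^{l_{a+1}}$ equals
\[
R_1(\varphi_{a+1})R_3(\beta_a)R_1(-\varphi_a)\qquad(k+1\equiv1)
\]
for a unique $\beta_a\in(-\pi,\pi]$. This is the angle at which the circle $J_1=0$ meets its image under the arc. If we add $iy_a$ to each $\vartheta_a$, then $g$ becomes, up to sign,
\begin{equation}
g_\gamma(y)=r_3(\beta_k)r_1(iy_k)\cdots r_3(\beta_1)r_1(iy_1) \label{ggamma}
\end{equation}
after a unitary conjugation which takes ${\bf J}^1\!\cdot\bm\sigma$ to $\sigma_3$. For a diffractive orbit we therefore fix the action to be $S=-\frac12\sum_a\beta_a$.

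A stable orbit will be called {\it regular} if $\sin S\neq0$, and a diffractive orbit if
\begin{equation}
\sin\beta_a\neq0\quad\text{and}\quad u_a\equiv\cos\mu-\cos\vartheta_a\neq0\qquad(a=1..k). \label{regular}
\end{equation}
In Appendix \ref{appendixA} we prove that all orbits of all periods are regular for almost every $(\mu,\omega)$, and also for the values $\mu=\omega=\pi(\sqrt5-1)$ used in \cite{scott}. From now on we fix $n$ and assume that all orbits of period $n$ are regular.

There are then only finitely many of them. Given the symbols, a stable orbit starts on the axis of a nontrivial rotation, while each arc of a diffractive orbit starts at one of the two crossings of a pair of distinct great circles. The set of orbits is also robust. If a small extra rotation $h$ is inserted after the last step, these axes and crossings move smoothly, so each orbit has a unique continuation with the same symbols. No others appear. Indeed, a limit of orbits as $h\to1$ is an orbit, and it cannot have gained a vertex because the angle there would be $\pm\mu$.

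We will need the sign of one Jacobian. Vary the closed path (\ref{path}) about a diffractive orbit, holding the angles fixed away from the vertices. As coordinates on the sphere use $(\varphi,p)$, where $\varphi$ is the angle about ${\bf e}_1$ and $p=J_1$. On $p=0$ they are orthonormal and positively oriented. The kick at a vertex adds $\vartheta_a$ to $\varphi$, and the following arc rotates $(\delta\varphi,\delta p)$ through $\beta_a$. Eliminating $\delta\varphi$, and writing $\delta p_a$ for the variation of $p$ at the $a$-th vertex, one finds
\[
\delta\vartheta_a=\frac{\delta p_{a+1}}{\sin\beta_a}-(\cot\beta_a+\cot\beta_{a-1})\,\delta p_a+\frac{\delta p_{a-1}}{\sin\beta_{a-1}}.
\]
By Hill's formula \cite{mackay}, a symmetric cyclic three-term relation with off-diagonal coefficients $c_a$ has determinant $(-1)^{k-1}c_1\cdots c_k(2-\tr\mathsf M)$, where $\mathsf M$ is the monodromy matrix of the homogeneous recursion. In our case $\tr\mathsf M=2\cos2S$, and so
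\begin{equation}
\det\frac{\partial\vartheta}{\partial p}=\iota_\gamma\,\frac{4\sin^2S}{\prod_a|\sin\beta_a|},\qquad \iota_\gamma\equiv(-1)^{k-1}\prod_{a=1}^k\sgn\beta_a. \label{index}
\end{equation}
The same calculation applies when $h$ is inserted. For stable orbits we set $\iota_\gamma=1$.

\section{Quantum map}\label{sectionIII}

The Floquet operator
\[
\hat F=e^{-i\omega\hat J_3}e^{-i\mu|\hat J_1|}
\]
acts on the $N=2j+1$ states of a spin $j$. We take $j\geq0$ to be an integer, and return to half-integers at the end of Section \ref{sectionIV}. Define the diffraction coefficient
\begin{equation}
D(t)=\frac{i\sin\mu}{\cos\mu-\cos t}. \label{D}
\end{equation}
It has residues $\pm i$ at $t=\pm\mu$, and is $O(e^{-|\im t|/2})$ for large $|\im t|$. A subscript $\epsilon$ will indicate that $\mu$ is replaced by $\mu_\epsilon=\mu-i\epsilon$ with $\epsilon>0$. Summing two geometric series gives $D_\epsilon(\theta)=\sum_{m}e^{-i\mu_\epsilon|m|+im\theta}$, and hence the kick is a superposition of rotations,
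\[
e^{-i\mu_\epsilon|\hat J_1|}=\frac1{2\pi}\int_0^{2\pi}D_\epsilon(\theta)\,e^{-i\theta\hat J_1}d\theta.
\]

To avoid degeneracies we temporarily insert a small rotation $h\in SU(2)$ after the last step, in both (\ref{path}) and (\ref{g}). The trace of a rotation whose $2\times2$ matrix has eigenvalues $e^{\pm iS}$ is
\[
\frac{\sin NS}{\sin S}=\Theta(e^{iS})+\Theta(e^{-iS}),\qquad \Theta(\lambda)\equiv\frac{\lambda^N}{\lambda-\lambda^{-1}},
\]
with one term for each fixed point \cite{atiyah}. Since $\Theta$ is even, the sign of $g$ is immaterial.

Let $M$ be the set of all closed paths $(\theta_1,\dots,\theta_n,{\bf J}^1)$, without the rule (\ref{rule}). By Sard's theorem, for almost every $h$ the map sending $(\theta,{\bf J}^1)$ to the pair of endpoints is transversal to the diagonal of $S^2\times S^2$. Then $M$ is a compact oriented $n$-manifold without boundary. The form $d\theta_1\wedge\dots\wedge d\theta_n$ on $M$ is a smooth positive volume form multiplied by the Jacobian of the closing condition with respect to ${\bf J}^1$, which is $4\sin^2S$. Both fixed points thus count positively, and we obtain the absolutely convergent integral
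\begin{equation}
\tr(\hat h\hat F_\epsilon^n)=\int_M\Theta(e^{iS})\bigwedge_{l=1}^n\frac{D_\epsilon(\theta_l)\,d\theta_l}{2\pi}. \label{start}
\end{equation}
We also choose $h$ so that $\sin S\neq0$ for every orbit. This excludes only a null set, since turning $h$ about ${\bf J}^1$ leaves an orbit in place and changes its action at a nonzero rate.

Next we continue $e^{iS}$ to complex angles. Put $Q={\bf J}\cdot\bm\sigma$ for a unit vector ${\bf J}$, and call $g\in SL(2,\mathbb C)$ a {\it contraction} for $Q$, in the sense of Potapov \cite{potapov}, if $g^\dagger Qg\leq Q$. Eigenvectors $\chi,\chi'$ with eigenvalues $\lambda,\lambda'$ satisfy
\begin{equation}
\chi^\dagger(Q-g^\dagger Qg)\chi'=(1-\lambda^*\lambda')\,\chi^\dagger Q\chi'. \label{eig}
\end{equation}
Hence $\chi^\dagger Q\chi>0$ implies $|\lambda|\leq1$, and a strict contraction has no eigenvalue on the unit circle. If a contraction has two distinct eigenvalues on the circle, then (\ref{eig}) shows that $g^\dagger Qg=Q$ and $\chi^\dagger Q\chi'=0$. Exactly one of the eigenvectors then has $\chi^\dagger Q\chi>0$.

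We define $\lambda(g,Q)$ to be the eigenvalue in the closed unit disk, choosing the one with $\chi^\dagger Q\chi>0$ if there are two. This is a continuous function of $(g,Q)$ on the set of contractions. Continuity is clear at a double eigenvalue and when $|\lambda|<1$. In the remaining case it holds because $\chi^\dagger Q\chi>0$ persists under perturbation.

In the eigenbasis of $\sigma_1$ one has, for real $y$,
\[
r_1(iy)^\dagger\,({\bf J}\cdot\bm\sigma)\,r_1(iy)-{\bf J}\cdot\bm\sigma=J_1\diag(e^{y}-1,\,1-e^{-y}),
\]
which is negative definite if $yJ_1<0$ and zero if $yJ_1=0$. Applying this at each step of a path in $M$, we find that
\begin{equation}
g(\theta+iy)\ \text{is a contraction for}\ {\bf J}^1\!\cdot\bm\sigma\quad\text{if}\quad y_lp_l\leq0\ \text{for all}\ l, \label{contract}
\end{equation}
and that it is strict if some $y_lp_l<0$. Its eigenvalue $\lambda$ reduces to $e^{iS}$ at $y=0$. The fact that (\ref{contract}) holds for arbitrarily large $y$ is what makes an exact formula possible.

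\section{Exact traces}\label{sectionIV}

We will move each angle $\theta_l$ to $\theta_l-i\Lambda p_l$ and let $\Lambda\to\infty$, in the spirit of Witten's deformation \cite{witten}. Since $D$ decays, each step must then either cross a pole, which enforces (\ref{rule}), or have $p_l=0$.

We first remove the singularities of the integrand. For $0<\tau<1$ let
\[
\Theta_\tau(\lambda)=\frac{-\lambda^{N+1}}{1-\tau\lambda^2}.
\]
This is holomorphic near the closed unit disk, where $|\Theta_\tau|\leq2|\Theta|$, and it tends to $\Theta$ as $\tau\to1$. Let $\rho$ be a smooth radial probability density on the complex plane, supported in $|t|\leq\delta<\epsilon/2$, and let $\tilde D$ be the convolution of $D_\epsilon$ with $\rho$. Then $\tilde D$ is smooth, equals $D_\epsilon$ at distances greater than $\delta$ from the poles, and satisfies
\begin{equation}
\frac i\pi\,\bar\partial\tilde D=\rho(t+\mu_\epsilon)-\rho(t-\mu_\epsilon) \label{dbar}
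\end{equation}
on the cylinder $t=\theta+iy$, where $\bar\partial=\frac12(\partial_\theta+i\partial_y)$.

Fix $0<\eta<\epsilon/2$ and $\Lambda>\eta$, and let $L$ be the vertical segment from $\theta-i\eta p$ to $\theta-i\Lambda p$. Given a function $f$ holomorphic near $L$, define a one-form and a function of $(\theta,p)$ by
\[
\mathcal Af=\frac{f\tilde D\,dt}{2\pi}\bigg|_{t=\theta-i\eta p},\qquad \mathcal Cf=\int_L\frac{f\tilde D\,dt}{2\pi},
\]
and put $\mathcal Bf=\mathcal Af+d(\mathcal Cf)$. Both one-forms are closed, because $\tilde D$ is holomorphic for $|\im t|\leq\eta$. Differentiating $\mathcal Cf$ with the help of $\partial_\theta=2\bar\partial-i\partial_y$ and (\ref{dbar}) gives
\begin{equation}
\mathcal Bf=\frac{f\tilde D\,dt}{2\pi}\bigg|_{t=\theta-i\Lambda p}+\sum_{s=\pm}\left(\int_Lf(t)\,\rho(t-s\mu_\epsilon)\,|dt|\right)d\theta. \label{B}
\end{equation}
The term $s$ vanishes unless $sp>0$ and $|\theta-s\mu|\leq\delta$. Both terms have a plus sign because the direction of $L$ reverses with the sign of $p$.

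We now apply these operations, one in each variable $t_l$, to $\Phi(t)=\Theta_\tau(\lambda(g(t),{\bf J}^1\!\cdot\bm\sigma))$. At each point of $M$ this function is defined on the box $L_1\times\dots\times L_n$, by (\ref{contract}). Moreover, it agrees on all nearby boxes with a single holomorphic function of $t$. If some $p_l\neq0$, this is because $|\lambda|<1$ throughout the box. If all $p_l=0$, the box is a point and the path is an orbit, so that $\sin S\neq0$ and the eigenvalue is simple. The following identity between smooth forms therefore makes sense on all of $M$:
\[
\mathcal B_1\cdots\mathcal B_n\Phi-\mathcal A_1\cdots\mathcal A_n\Phi=d\sum_{l=1}^n(-1)^{l-1}\mathcal B_1\cdots\mathcal B_{l-1}\,\mathcal C_l\,\mathcal A_{l+1}\cdots\mathcal A_n\Phi.
\]
When $\Phi$ is a product $f_1(t_1)\cdots f_n(t_n)$, each term is a wedge product and the identity is a telescoping sum. In general, Cauchy's formula on rectangles around the $L_l$ expresses $\Phi$ locally as a superposition of such products, and the identity follows by linearity.

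Integrate over $M$ using Stokes' theorem. The form (\ref{B}) does not depend on $\eta$, so we may let $\eta\to0$ by the continuity of $\lambda$. This leaves
\begin{equation}
\int_M\Theta_\tau(e^{iS})\bigwedge_{l=1}^n\frac{D_\epsilon(\theta_l)\,d\theta_l}{2\pi}=\int_M\mathcal B_1\cdots\mathcal B_n\Phi \label{stokes}
\end{equation}
for every $\Lambda$ and $\delta$.

The right-hand side splits into $3^n$ terms labeled by symbols $s_l\in\{+,-,0\}$, where $0$ denotes the first term of (\ref{B}). Fix one such sequence, with $k$ zeros. By (\ref{index}), near each orbit $\gamma$ with these symbols we can use as coordinates on $M$ the $\theta_l$ with $s_l\neq0$ and the $p_l$ with $s_l=0$. Taken in the order of $l$, they have orientation $\iota_\gamma$. Choose disjoint coordinate neighborhoods in which the remaining $p_l$ stay away from $0$, and the remaining $\theta_l$ away from $\pm\mu$.

As $\delta\to0$ the compact set
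\[
|\theta_l-s_l\mu|\leq\delta,\quad s_lp_l\geq0\quad(s_l\neq0),\qquad\qquad p_l=0\quad(s_l=0)
\]
shrinks to these orbits, since (\ref{regular}) forbids $p_l=0$ together with $\theta_l=\pm\mu$. For small $\delta$ it therefore lies inside the chosen neighborhoods. On the rest of the support of our term, $\max_{s_l=0}|p_l|$ has a positive lower bound $c$, and the contribution from there is $O(\Lambda^ke^{-c\Lambda/2})$. When $k=0$ there is no such remainder.

Inside each neighborhood substitute $p_{l_a}=-y_a/\Lambda$. The one-form $dt=d\vartheta_a-i\Lambda\,dp_{l_a}$ then contributes the measure $-i\,dy_a$, with a relative correction $O(1/\Lambda)$. For large $\Lambda$ the segments with $s_l\neq0$ pass right through the support of $\rho$. Since $\Phi$ is bounded and continuous and $\tilde D$ decays exponentially, dominated convergence allows us to take $\Lambda\to\infty$ and then $\delta\to0$. The right-hand side of (\ref{stokes}) becomes
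\begin{equation}
\sum_\gamma\iota_\gamma\int_{\mathbb R^k}\Theta_\tau(\lambda)\prod_{a=1}^k\frac{D_\epsilon(\vartheta_a+iy_a)\,dy_a}{2\pi i}, \label{almost}
\end{equation}
where $\lambda$ is evaluated at $t_{l_a}=\vartheta_a+iy_a$ on the vertices and at $t_l=s_l\mu_\epsilon$ elsewhere.

It remains to let $\tau\to1$, and then $\epsilon\to0$ and $h\to1$. The left-hand side of (\ref{stokes}) tends to (\ref{start}) by dominated convergence, and then to $\tr\hat F^n$. The stable terms of (\ref{almost}) tend to $\Theta(e^{iS})$. For the diffractive terms, Appendix \ref{appendixB} shows that $\Theta(\lambda)$ is bounded in $L^{6/5}$ with respect to the finite measure $\prod_ae^{-|y_a|/2}dy_a$, uniformly for small $\epsilon\geq0$ and $h$ near $1$. The integrands converge almost everywhere, so by Vitali's theorem the integrals converge too.

We have proved the following result. {\it If $\sin\mu\neq0$ and all orbits of period $n$ are regular, then for every integer $j\geq0$}
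\begin{equation}
\tr\hat F^n=\sum_{\text{stable}}\frac{e^{iNS}}{2i\sin S}+\sum_{\text{diffractive}}A_\gamma, \label{exact}
\end{equation}
{\it where both sums are finite and $A_\gamma$ is the absolutely convergent integral}
\begin{equation}
A_\gamma=\iota_\gamma\int_{\mathbb R^k}\frac{\lambda^N}{\lambda-\lambda^{-1}}\prod_{a=1}^k\frac{D(\vartheta_a+iy_a)\,dy_a}{2\pi i},\qquad\lambda=\lambda(g_\gamma(y),\sigma_3). \label{A}
\end{equation}
Apart from $\mu$ and $N$, this amplitude depends only on the classical angles $\beta_a$ and $\vartheta_a$.

For half-integer $j$, the Fourier series over half-integer $m$ gives
\[
D(t)=\frac{2i\sin(\mu/2)\cos(t/2)}{\cos\mu-\cos t},
\]
which has the residues and the decay stated after (\ref{D}). Both $D(t_l)$ and $\Theta$ now change sign under $t_l\to t_l+2\pi$, so the integrands remain periodic and the derivation is unchanged. Thus (\ref{exact}) and (\ref{A}) hold with this $D$, provided that $e^{iS}$ and $\lambda$ are computed from (\ref{g}) itself, with $t_l=s_l\mu$ away from the vertices. In the remaining sections $j$ is again an integer.

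\section{Diffractive matrix elements}\label{sectionV}

The matrix (\ref{ggamma}) belongs to $SU(1,1)$, and $-\Theta$ is the character of a discrete series representation of this group \cite{bargmann}. We use this to factorize $A_\gamma$.

Put $\nu=j+1$, and consider the holomorphic functions on the unit disk with squared norm $\int|\psi|^2(1-|z|^2)^{2j}d^2z$. The matrices $r_3(\beta)$ and $r_1(iy)$ are represented by
\[
(V_\beta\psi)(z)=e^{-i\nu\beta}\psi(e^{-i\beta}z),\qquad
(B_y\psi)(z)=\left(\cosh\tfrac y2+z\sinh\tfrac y2\right)^{-2\nu}\psi\!\left(\frac{z+\tanh\frac y2}{1+z\tanh\frac y2}\right).
\]
These are unitary for real $\beta$ and $y$, and $V_\beta$ is of trace class when $\im\beta<0$. If all $\im\beta_a<0$, the M\"obius map belonging to (\ref{ggamma}) sends the closed disk into the open disk. After its fixed point is moved to the origin, the corresponding operator is triangular in the monomials $z^m$, with diagonal entries $\lambda^{2\nu+2m}$. Hence
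\begin{equation}
\tr(V_{\beta_k}B_{y_k}\cdots V_{\beta_1}B_{y_1})=\frac{\lambda^{2\nu}}{1-\lambda^2}=-\Theta(\lambda). \label{char}
\end{equation}

To diagonalize $B_y$, put $z=\tanh(x/2)$ with $|\im x|<\pi/2$, and write
\[
(1-z^2)^\nu\psi(z)=\int_{-\infty}^\infty e^{i\kappa x}\frac{c(\kappa)}{\sqrt{w(\kappa)}}\,d\kappa,\qquad
w(\kappa)=\frac{\Gamma(\nu)^2}{|\Gamma(\nu+i\kappa)|^2}=\prod_{m>j}\left(1+\frac{\kappa^2}{m^2}\right).
\]
The weight in the strip is $\cos^{2j}(\im x)$, and $w(\kappa)$ is proportional to $\int_{-\pi/2}^{\pi/2}e^{-2\kappa\alpha}\cos^{2j}\!\alpha\,d\alpha$. By Plancherel's theorem, $\psi\mapsto c$ is therefore a constant multiple of a unitary map onto $L^2(\mathbb R)$. The operator $B_y$ translates $x$, and so multiplies $c$ by $e^{i\kappa y}$. Applying $V_\beta$ and taking the Fourier transform along real $x$, with $v=\sinh(x/2)$, we find the matrix elements
\begin{equation}
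E_\beta(\kappa',\kappa)=\sqrt{\frac{w(\kappa')}{w(\kappa)}}\;\frac{e^{-i\nu\beta}}{\pi}\int_{-\infty}^\infty\frac{e^{iZ}\,dv}{(1+\zeta v^2)^\nu\sqrt{1+v^2}}, \label{E}
\end{equation}
where
\[
\zeta=1-e^{-2i\beta},\qquad Z=2\kappa\arsinh\frac{e^{-i\beta}v}{\sqrt{1+\zeta v^2}}-2\kappa'\arsinh v.
\]
They are continuous in $(\beta,\kappa,\kappa')$ for $\im\beta\leq0$ and $\zeta\neq0$. In Appendix \ref{appendixC} we show that throughout this range
\begin{equation}
|E_\beta(\kappa',\kappa)|\leq\sqrt{\frac{2}{\pi N|\zeta|}}. \label{Ebound}
\end{equation}

The Fourier transform of the diffraction coefficient is found by summing residues:
\[
\frac1{2\pi}\int_{-\infty}^\infty D(\vartheta+iy)\,e^{i\kappa y}dy=i\,\frac{e^{-\alpha_-\kappa}-e^{-\alpha_+\kappa}}{1-e^{-2\pi\kappa}}\equiv D(\vartheta)P_\vartheta(\kappa),
\]
where $\alpha_\pm\in(0,2\pi)$ equals $\vartheta\pm\mu$ mod $2\pi$. The middle expression has constant phase, and its integral over $\kappa$ is $D(\vartheta)$. Hence $P_\vartheta$ is a probability density. Differentiating the inverse transform twice gives
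\begin{equation}
\int\kappa^2P_{\vartheta_a}(\kappa)\,d\kappa=\frac{D''(\vartheta_a)}{D(\vartheta_a)}=\frac{2\sin^2\vartheta_a-u_a\cos\vartheta_a}{u_a^2}\leq\frac4{u_a^2}. \label{moment}
\end{equation}

Now give each $\beta_a$ in the integrand of (\ref{A}) a small negative imaginary part, insert (\ref{char}), and integrate over $y$. We obtain the trace of a trace class operator with continuous kernel, which is the integral of that kernel along the diagonal. The imaginary parts can then be removed, by Appendix \ref{appendixB} on one side and by (\ref{Ebound}) and dominated convergence on the other. The result is
\begin{equation}
A_\gamma=\int_{\mathbb R^k}\prod_{a=1}^k i\sgn\beta_a\;E_{\beta_a}(\kappa_{a+1},\kappa_a)\,D(\vartheta_a)P_{\vartheta_a}(\kappa_a)\,d\kappa_a, \label{factor}
\end{equation}
with one matrix element for each arc and one probability density for each vertex.

\section{Semiclassical traces and eigenphases}\label{sectionVI}

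For real $\beta$ with $0<|\beta|<\pi$ we have $|\zeta|=2|\sin\beta|$ and $\arg\zeta=\frac\pi2\sgn\beta-\beta$. Define $e_\beta$ by
\begin{equation}
E_\beta=e^{-i\nu\beta}\sqrt{\frac{2}{\pi N\zeta}}\;e_\beta,\qquad\text{so that}\qquad i\sgn\beta\;E_\beta=\frac{e^{-iN\beta/2+i\frac\pi4\sgn\beta}}{\sqrt{\pi N|\sin\beta|}}\;e_\beta. \label{e}
\end{equation}
Then $|e_\beta|\leq1$ by (\ref{Ebound}). Appendix \ref{appendixC} also shows that
\begin{equation}
|e_\beta(\kappa',\kappa)-1|\leq C\,\frac{1+\kappa^2+\kappa'^2}{N|\sin\beta|}. \label{easym}
\end{equation}
Here and below $C$ denotes an absolute constant. Substituting into (\ref{factor}) we obtain
\begin{equation}
A_\gamma=W_\gamma\,e^{iNS}\prod_{a=1}^k\frac{e^{i\frac\pi4\sgn\beta_a}\,D(\vartheta_a)}{\sqrt{\pi N|\sin\beta_a|}}, \label{gtd}
\end{equation}
where $W_\gamma$ is the mean of $\prod_ae_{\beta_a}(\kappa_{a+1},\kappa_a)$ over the densities $P_{\vartheta_a}$. Since $|\prod_a e_{\beta_a}-1|\leq\sum_a|e_{\beta_a}-1|$, it follows from (\ref{moment}) that
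\begin{equation}
|W_\gamma|\leq1,\qquad|W_\gamma-1|\leq\frac CN\sum_{a=1}^k\frac{u_a^{-2}+u_{a+1}^{-2}}{|\sin\beta_a|}. \label{W}
\end{equation}
Setting $W_\gamma=1$ gives the geometrical theory of diffraction for this map. The exact amplitude never exceeds this approximation in modulus, and neither bound involves the lengths of the arcs.

At fixed $n$ the error in (\ref{sc}) is therefore $O(N^{-1/2})$. It falls to $O(N^{-3/2})$ when the orbits with one or two vertices are added with $W_\gamma=1$. We can also bound the error when $n$ grows. There are at least $2^n$ diffractive orbits, since any sequence of the poles $\pm{\bf e}_3$ is one. However, an orbit is determined by its arcs and the position of its first vertex. Let
\[
q_n=\max|D(\vartheta)|\sum_{\text{arcs}}(\pi|\sin\beta|)^{-1/2},
\]
taken over the vertices and the distinct arcs which occur at period $n$. The orbits with $k$ vertices then contribute at most $n(q_n/\sqrt N)^k$ in total. For $N\geq4q_n^2$, dropping from (\ref{exact}) all orbits with $K\geq1$ or more vertices thus causes an error of at most $2n(q_n/\sqrt N)^K$.

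The case $n=1$ shows that the order $N^{-1/2}$ cannot be improved. The only diffractive orbits are the two poles, with $\vartheta=0$ and $\beta=\pm\omega_0$, where $\omega_0=\arccos(\cos\omega)\in(0,\pi)$. Since $D(0)=-i\cot(\mu/2)$,
\begin{equation}
\tr\hat F-(\tr\hat F)_{sc}=-2i\cot\frac\mu2\;\frac{\cos(N\omega_0/2-\pi/4)}{\sqrt{\pi N\sin\omega_0}}+O(N^{-3/2}), \label{n1}
\end{equation}
and the cosine does not tend to zero.

This case also provides a check of the signs in (\ref{exact}). For $0<\mu,\omega<\pi$ the two amplitudes cancel wherever $\lambda$ is real, leaving
\[
\tr\hat F=\frac{ie^{-iNS_1}}{\sin S_1}-\frac{i\sin\mu}{2\pi}\int\frac{\cos NS(y)}{\sin S(y)}\,\frac{dy}{\cosh y-\cos\mu}.
\]
Here $S_1=\arccos(\cos\frac\omega2\cos\frac\mu2)$ and $S(y)=\arccos(\cos\frac\omega2\cosh\frac y2)$, and the integral covers the interval on which $S(y)$ is real. In the variable $\sinh(y/2)$ it is elementary. For $j=0$ and $j=1$ the formula gives $1$ and $\cos\omega+e^{-i\mu}(1+\cos\omega)$, which are the traces of the corresponding Floquet matrices.

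Finally we turn to the eigenphases. The method of Newton's formulae \cite{kus} failed in \cite{scott} because it needs traces with $n$ of order $j$, and (\ref{exact}) supplies these. Write $\det(1-z\hat F)=\sum_{m=0}^Nc_mz^m$ with $c_0=1$. Then
\begin{equation}
c_m=-\frac1m\sum_{n=1}^mc_{m-n}\tr\hat F^n,\qquad c_{N-m}=-e^{-i\mu j(j+1)}c_m^*, \label{newton}
\end{equation}
where the second relation follows from unitarity and $\det\hat F=e^{-i\mu j(j+1)}$. Using the first for $m\leq j$ and the second for the rest, we see that the orbits of period at most $j$ determine all $2j+1$ eigenphases exactly, with their multiplicities. This includes the eigenphases which could not be associated with any island in \cite{scott}.

\section{Conclusion}\label{sectionVII}

For almost all parameter values, periodic orbit quantization of this map is exact. Of the three refinements proposed in \cite{scott}, only the one concerning the discontinuity is needed. The stable terms receive no higher-order corrections, and no complex or destroyed orbits enter the sum.

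It follows that the extra peaks found in \cite{scott} in the Fourier transforms of the traces are carried by the diffractive terms. A stable orbit is destroyed by colliding with $J_1=0$, and near the collision one expects diffractive orbits with angles close to $\pm\mu$, where $D$ is large. This is a natural interpretation of the peaks ascribed to ghosts, although we have not compared it with the numerical data.

The result has limitations. The number of terms grows exponentially with the period, so (\ref{newton}) does not compete with direct diagonalization as a numerical method. We have said nothing about the eigenstates. We have also excluded a null set of parameter values, which contains those with polygonal islands. There the trace is the limit of (\ref{exact}) from regular values, being continuous in $\mu$ and $\omega$, but individual terms may diverge and we have not evaluated their combined limit.

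\appendix

\section{Regular parameter values}\label{appendixA}

The rotation along an arc is represented by a matrix of the form
\[
b=r_3(\omega)r_1(s_m\mu)r_3(\omega)\cdots r_1(s_1\mu)r_3(\omega),\qquad m\geq0,\quad s_1,\dots,s_m=\pm1.
\]
If some orbit is not regular, then one of the equations
\begin{align}
\tr[b\,r_1(s\mu)]&=\pm2, \label{bad1}\\
\tr[\sigma_1\,b\sigma_1b^{-1}]&=\pm2, \label{bad2}\\
\tr[b\sigma_1b^{-1}\;\sigma_1\;r_1(-s\mu)b'^{-1}\sigma_1b'r_1(s\mu)]&=0 \label{bad3}
\end{align}
holds for some such $b$, $b'$ and $s=\pm1$. The first says that $\sin S=0$ for a stable orbit, and the second that $\sin\beta=0$. For the third, suppose that a vertex has angle $s\mu$, with incoming arc $b$ and outgoing arc $b'$. The vertex then lies on three great circles: the circle $J_1=0$, its image under $b$, and its preimage under $b'r_1(s\mu)$. Their normals are coplanar, and the trace in (\ref{bad3}) is $2i$ times their triple product.

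Now set $\mu=\omega$ and $z=e^{-i\omega/2}$. With $\Pi_\pm=(1\pm\sigma_3)/2$ and $\Pi'_\pm=(1\pm\sigma_1)/2$ we have
\[
r_3(\pm\omega)=z\Pi_\pm+z^{-1}\Pi_\mp,\qquad r_1(\pm\mu)=z\Pi'_\pm+z^{-1}\Pi'_\mp.
\]
The three traces are thus Laurent polynomials in $z$ with rational coefficients. Since $\Pi_\pm\Pi'_s\Pi_\pm=\Pi_\pm/2$, the leading terms of $b^{\pm1}$ are $2^{-m}z^{2m+1}\Pi_\pm$. Up to powers of 2, the leading coefficients of the traces are therefore
\[
\tr[\Pi_+\Pi'_s]=\tfrac12,\qquad\tr[\sigma_1\Pi_+\sigma_1\Pi_-]=1,\qquad\tr[\Pi_+\sigma_1\Pi_-\sigma_1\Pi'_{-s}\Pi_-\sigma_1\Pi_+\Pi'_s]=-\tfrac s4,
\]
and each multiplies a positive power of $z$.

None of the countably many equations (\ref{bad1})--(\ref{bad3}) is then an identity in $(\mu,\omega)$. As they are analytic, their solutions form a set of measure zero. Furthermore, none can hold when $\mu=\omega$ and $e^{i\omega}$ is transcendental. For $\omega=\pi(\sqrt5-1)$, the number $e^{i\omega}$ is a value of $(-1)^{\sqrt5-1}$. It is transcendental by the Gelfond--Schneider theorem \cite{baker}, according to which every value of $\alpha^\beta$ is transcendental if $\alpha\neq0,1$ is algebraic and $\beta$ is an algebraic irrational.

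\section{A singular integral}\label{appendixB}

We work in the eigenbasis of $\sigma_1$, where $r_1(iy)=\diag(e^{y/2},e^{-y/2})$. Let $G_1,\dots,G_k$ range over a compact subset of $SL(2,\mathbb C)$ on which no matrix entry vanishes, and put
\[
\Delta(y)=\big(\tr[G_kr_1(iy_k)\cdots G_1r_1(iy_1)]\big)^2-4.
\]
We claim that
\begin{equation}
\int_{\mathbb R^k}|\Delta|^{-3/5}\prod_{a=1}^ke^{-|y_a|/2}dy_a \label{sing}
\end{equation}
is uniformly bounded. This gives the $L^{6/5}$ bound used in the text, since $|\Theta|\leq|\lambda-\lambda^{-1}|^{-1}=|\Delta|^{-1/2}$. In each application the $G_a$ are close to $r_3(\beta_a)$ up to unitary diagonal factors. The entries of $r_3(\beta_a)$ have moduli $|\cos(\beta_a/2)|$ and $|\sin(\beta_a/2)|$, which are nonzero by (\ref{regular}).

Let $H=G_kr_1(iy_k)\cdots r_1(iy_2)G_1$ and $v=e^{y_1/2}$. Since $\det H=1$,
\[
\Delta=(Y-c)(Y+c),\qquad Y=H_{11}v-H_{22}/v,\qquad c^2=-4H_{12}H_{21}.
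\]
The larger of $|Y\pm c|$ is at least $|c|$, and hence
\[
|\Delta|^{-3/5}\leq|c|^{-2/5}\sum_\pm|Y\pm c|^{-4/5}.
\]
For $y_1\leq0$ the measure is $2\,dv$ on $(0,1]$, and $|Y\pm c|\geq|H_{11}v^2\pm cv-H_{22}|$. This polynomial has discriminant 4, so its modulus is at least the distance from $v$ to its nearest root. The integral of $|Y\pm c|^{-4/5}$ is therefore bounded by an absolute constant. The same holds for $y_1\geq0$ in the variable $1/v$.

We are left with the integral of $|H_{12}H_{21}|^{-1/5}$ over $y_2,\dots,y_k$. In each orthant use the variables $v_a=e^{-|y_a|/2}\in(0,1]$. Then $|H_{12}H_{21}|\geq|f|$, where $f=H_{12}H_{21}\prod_{a\geq2}v_a^2$ is a polynomial of degree at most 4 in each $v_a$. Its value $f(0)$ is a product of entries of the $G_a$, and so is bounded away from zero.

For a polynomial of degree at most 4 in one variable,
\[
\int_0^1|f(v)|^{-1/5}dv\leq C|f(0)|^{-1/5}.
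\]
This follows by factorizing $f$ and using H\"older's inequality, since $\int_0^1|1-v/z|^{-4/5}dv$ is bounded uniformly in $z\neq0$. Applying it to each variable in turn bounds (\ref{sing}).

\section{Asymptotics of $E_\beta$}\label{appendixC}

Since $|\arg\zeta|<\pi/2$, we may rotate the contour in (\ref{E}) to $v=\xi/\sqrt\zeta$ with $\xi$ real. To justify this, note that $1+v^2$ and $1+\zeta v^2$ both have positive real part in the sectors swept out. The argument $X$ of the first $\arsinh$ satisfies $1+X^2=(1+v^2)/(1+\zeta v^2)$, which is never zero or negative. Thus no branch cut is met and $|\im Z|\leq\pi(|\kappa|+|\kappa'|)$, so the arcs at infinity do not contribute. As $Z$ is odd in $\xi$,
\begin{equation}
E_\beta(\kappa',\kappa)=\sqrt{\frac{w(\kappa')}{w(\kappa)}}\;\frac{e^{-i\nu\beta}}{\pi\sqrt\zeta}\int_{-\infty}^\infty\frac{\cos Z\;d\xi}{(1+\xi^2)^\nu\sqrt{1+\xi^2/\zeta}}. \label{rot}
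\end{equation}

First take $\kappa=\kappa'=0$, where the estimate parallels the sharpened Bernstein inequality for Legendre polynomials \cite{lorch}. For $\im\beta\leq0$ we have $\re(1/\zeta)\geq\frac12$, so that $|1+\xi^2/\zeta|\geq1+\xi^2/2\geq\sqrt{1+\xi^2}$. Hence
\[
|E_\beta(0,0)|\leq\frac1{\pi\sqrt{|\zeta|}}\int_{-\infty}^\infty\frac{d\xi}{(1+\xi^2)^{j+5/4}}=\frac{\Gamma(j+\frac34)}{\sqrt{\pi|\zeta|}\;\Gamma(j+\frac54)}\leq\sqrt{\frac2{\pi N|\zeta|}}.
\]
The last step is Watson's inequality $\Gamma(x+1)/\Gamma(x+\frac12)\geq\sqrt{x+1/4}$ for $x\geq0$ \cite{watson}.

To extend this to all $\kappa$ and $\kappa'$, let $\im\beta<0$. Then $|E_\beta|^2$ is continuous and integrable, with Fourier transform
\[
\iint|E_\beta(\kappa',\kappa)|^2e^{i\kappa y+i\kappa'y'}d\kappa\,d\kappa'=\tr(B_{y'}V_\beta B_yV_\beta^\dagger).
\]
Since $V_\beta^\dagger=V_{-\beta^*}$, this trace is given by (\ref{char}). The corresponding matrix is the product of the positive definite matrices $r_1(iy')$ and $r_3(\beta)r_1(iy)r_3(\beta)^\dagger$, so $0<\lambda<1$ and the trace is positive. A continuous integrable function with a positive Fourier transform is largest at the origin. Hence $|E_\beta(\kappa',\kappa)|\leq|E_\beta(0,0)|$, and continuity extends this to real $\beta$. This proves (\ref{Ebound}).

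Now let $\beta$ be real and put $q=(1+\kappa^2+\kappa'^2)/(N|\sin\beta|)$. If $q\geq1$, then (\ref{easym}) follows from $|e_\beta|\leq1$. If $q<1$, then $j\geq1$ and $\kappa^2+\kappa'^2<N$. By (\ref{e}) and (\ref{rot}),
\[
e_\beta=\sqrt{\frac{w(\kappa')}{w(\kappa)}}\sqrt{\frac N{2\pi}}\int_{-\infty}^\infty\frac{\cos Z}{\sqrt{1+\xi^2/\zeta}}\,\frac{d\xi}{(1+\xi^2)^{j+1}}.
\]
The first factor is $1+O(q)$, because $0\leq\log w(\kappa)\leq2\kappa^2/N$. If $\cos Z/\sqrt{1+\xi^2/\zeta}$ is replaced by 1, the rest becomes $\sqrt{N/2}\,\Gamma(j+\frac12)/\Gamma(j+1)=1+O(1/N)$.

To bound the effect of this replacement, we use $|\arsinh X|\leq C|X|$ on the cut plane. Together with the bound on $\im Z$ above, it gives
\[
|Z|^2\leq CqN\xi^2,\qquad|\im Z|\leq C\sqrt N\min(|\xi|,1).
\]
Also $|\cos Z-1|\leq\frac12|Z|^2e^{|\im Z|}$ and $|(1+\xi^2/\zeta)^{-1/2}-1|\leq\xi^2/(2|\zeta|)\leq qN\xi^2$. The error is therefore at most
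\[
Cq\,N^{3/2}\int_{-\infty}^\infty\frac{\xi^2\,e^{C\sqrt N\min(|\xi|,1)}}{(1+\xi^2)^{j+1}}\,d\xi.
\]
For $|\xi|\leq1$ we have $(1+\xi^2)^{-j-1}\leq e^{-N\xi^2/4}$, and rescaling $\xi$ by $\sqrt N$ shows that this part is $O(q)$. The part $|\xi|>1$ is $O(qN^{3/2}e^{C\sqrt N}2^{-j})$, which is also $O(q)$. All constants are absolute, and (\ref{easym}) follows.

\end{document}
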